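\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A direct proof of scattering for the focusing energy-critical
Schr\"odinger equation of fourth order with radial data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Miao, Xu and Zhao proved that a radial solution of
$iu_t+\Delta^2u=|u|^{\frac{8}{d-4}}u$, $d\geq5$, obeys a uniform
spacetime bound, and hence scatters, if
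$\sup_t\|\Delta u(t)\|_2<\|\Delta W\|_2$, where $W$ is the ground state.
We give a short proof of this theorem which uses neither concentration
compactness nor stability theory. The proof counts the times and scales
at which mass concentrates near the origin. It is the same in every
dimension and gives an explicit bound.
\end{abstract}

\begin{center}
\begin{minipage}{120mm}
{\small {\bf Key Words:} Fourth-order Schr\"odinger equation,
Energy-critical, Ground state, Radial solutions, Virial identity,
Scattering.}\\
{\small {\bf AMS Classification:} 35Q55, 35B40, 35B45.}
\end{minipage}
\end{center}

\section{Introduction}

Schr\"odinger equations with biharmonic dispersion go back to the work
of Karpman \cite{Ka} and Karpman and Shagalov \cite{KS} on laser beams in
Kerr media. This paper concerns the focusing equation
\begin{equation}\label{fnls}
iu_t+\Delta^2u=F(u):=|u|^{p-1}u,\qquad x\in\R^d,\quad d\geq5,\quad
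p:=\frac{d+4}{d-4}.
\end{equation}
The exponent is energy-critical: replacing $u$ by
$\lambda^{\frac{d-4}{2}}u(\lambda^4t,\lambda x)$ gives another solution
with the same energy
\[
E(u)=\frac12\|\Delta u\|_2^2-\frac1{p+1}\|u\|_{p+1}^{p+1}.
\]

\begin{definition}[Solutions]
A solution of \eqref{fnls} on an interval $I$ is a function $u$ which
belongs to $C_t\dot H^2_x\cap L^{2p}_{t,x}$ on each compact subinterval
of $I$ and satisfies
\[
u(t)=e^{i(t-t_0)\Delta^2}u(t_0)
-i\int_{t_0}^te^{i(t-s)\Delta^2}F(u(s))\,ds,\qquad t,t_0\in I.
\]
Its scattering size is
$S_I(u):=\int_I\int_{\R^d}|u|^{2p}\,dx\,dt$, where
$2p=\frac{2(d+4)}{d-4}$.
\end{definition}

Two linear estimates will be quoted. The first is due to Ben-Artzi,
Koch and Saut, and the second to Pausader.

\begin{lemma}[Kernel estimate, \cite{BKS}]\label{kernel}
For $t>0$, the operator $e^{it\Delta^2}$ is convolution with a function
$K_t$ such that
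\[
|K_t(x)|\lesssim t^{-d/4}\big(1+t^{-1/4}|x|\big)^{-d/3}.
\]
\end{lemma}

\begin{lemma}[Strichartz estimate, \cite{Pa1}; see also
{\cite[Proposition 3.1]{Pa2}}]\label{strichartz}
Let $J$ be an interval, $t_0\in J$, and
$v(t)=e^{i(t-t_0)\Delta^2}f-i\int_{t_0}^te^{i(t-s)\Delta^2}h(s)\,ds$.
If $2<q<\infty$ and $\frac2q+\frac db=\frac d2$, then on $J\times\R^d$
\[
\big\||\nabla|^{1+\frac2q}v\big\|_{L^q_tL^b_x}\lesssim_q
\|\nabla f\|_2+\|h\|_{L^2_tL_x^{\frac{2d}{d+2}}}.
\]
\end{lemma}

The ground state
\[
W(x)=\big(d(d-4)(d^2-4)\big)^{\frac{d-4}{8}}(1+|x|^2)^{-\frac{d-4}{2}}
\]
solves $\Delta^2W=W^p$. It is thus a stationary solution, and
$S_\R(W)=\infty$. For the second-order equation, Kenig and Merle
\cite{KM} showed that the ground state is the threshold for scattering
of radial solutions in dimensions three to five. Killip and Visan
\cite{KV} treated general data in dimensions five and higher. Following
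these works, Miao, Xu and Zhao \cite[Theorem 1.7]{MXZ} established the
theorem below, of which we give a new proof.

\begin{theorem}[Spacetime bounds]\label{main}
Let $d\geq5$, and let $u$ be a radial solution of \eqref{fnls} on an
interval $I$ with
\begin{equation}\label{assumption}
E_*:=\sup_{t\in I}\|\Delta u(t)\|_2<\|\Delta W\|_2.
\end{equation}
Then $S_I(u)\leq C(E_*)<\infty$, where $C(E_*)$ depends only on $d$ and
$E_*$.
\end{theorem}

Energy trapping turns \eqref{assumption} into a condition on the initial
data. The resulting statement is in \cite{MXZ} and was obtained
independently by Pausader \cite{Pa3}.

\begin{corollary}\label{cor}
If $u_0\in\dot H^2(\R^d)$ is radial, $\|\Delta u_0\|_2<\|\Delta W\|_2$
and $E(u_0)<E(W)$, then the solution with data $u_0$ is global, has
finite scattering size, and scatters in both time directions.
\end{corollary}

The proofs in \cite{MXZ,Pa3}, which are the only ones we know, rest on
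concentration compactness. In \cite{MXZ}, a profile decomposition and a
stability theorem produce a minimal blowup solution, which is shown to
be almost periodic. Further limits reduce it to three scenarios, and
these are then excluded. For intercritical powers, Dodson and Murphy
\cite{DM1} found a way to avoid compactness, and Dinh \cite{Di} carried
it over to fourth-order equations. Their arguments use the conserved
mass, which fixes a length scale. No such scale is available for
\eqref{fnls} in $\dot H^2$.

Our proof works with the given solution throughout. Apart from
Lemmas \ref{kernel} and \ref{strichartz}, it needs only the inequalities
of Hardy and Sobolev, including the sharp constant in the latter. Call
$(t,R)$ a concentration point if $R^{-2}\|u(t)\|_{L^2(|x|\leq R)}$ exceeds
a small fixed number. There are three steps.
\begin{enumerate}
\item For radial $u$, the scattering size is controlled by the measure
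of the set of concentration points.
\item By the Duhamel formula, a concentration point is either accounted
for by the free evolution or preceded by another one of comparable
scale, at a time distance comparable to $R^4$. Repeating this produces
a chain of concentration points.
\item By the local mass and virial identities, chains have bounded
length.
\end{enumerate}
So every concentration point is a bounded number of steps from one
caused by the free evolution, and the Strichartz estimate counts those.

The closest earlier argument is that of Bourgain \cite{Bo} and Tao
\cite{Tao} for the radial defocusing second-order equation, which
Pausader \cite{Pa1} adapted to the defocusing fourth-order equation. We
take three ideas from it. Concentration due to the free evolution is
set aside as exceptional; a Morawetz-type estimate forces some scale to
be large; and local mass conservation carries concentration at many
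scales to a single time, where the energy forbids it. The coercive
localized virial identity comes from \cite{KM}, and its use without
compactness from \cite{DM1}; see also Roy \cite{Roy} for a quantitative
argument near the energy-critical power. Our logarithmic cutoff is a
form of the familiar averaging over radii, used for instance in
\cite{DM2}.

What shortens the argument is the second step. Because $K_t$ decays in
space, the local $L^2$ norms of $u$ obey a scalar integral inequality,
\eqref{scalar} below, whose kernel is integrable jointly in time and
scale. This one inequality does the work of the bubble extraction in
\cite{Bo,Tao,Pa1}, and no distinction between low and high dimensions
arises.

Section 2 fixes notation, and Section 3 records the property of $W$
that we need. The three steps occupy Sections 4, 5 and 6.

\section{Notations}

We write $X\lesssim Y$ or $X=O(Y)$ when $|X|\leq CY$. The constants $C$
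and $c$ are positive and depend only on $d$. The letters $R$, $\rho$,
$\lambda$ denote dyadic numbers, and sums over them run over
$2^{\mathbb Z}$. We set
\[
B_R=\{|x|\leq R\},\qquad \Omega_R=B_R\setminus B_{R/2},\qquad
\gamma=\frac{p-1}{2}=\frac{4}{d-4}.
\]

By monotone convergence and time translation, it suffices to prove
Theorem \ref{main} for $I=[0,T]$. We fix such an interval and a radial
solution $u$ on it which obeys \eqref{assumption}. Then
$F(u)\in L^2_{t,x}(I\times\R^d)$. Since $d\geq5$, Hardy's inequality
gives
\begin{equation}\label{hardy}
\big\||x|^{-2}f\big\|_2+\big\||x|^{-1}\nabla f\big\|_2+\|\nabla^2f\|_2
\lesssim\|\Delta f\|_2,\qquad f\in\dot H^2.
\end{equation}
For $f=u(t)$ the right side is at most $\|\Delta W\|_2\lesssim1$.

Define the exponents $r$, $r_1$, $r_2$ by
\[
r=\frac{2d^2}{(d-4)^2},\qquad \frac1{r_1}=\frac1{2p}+\frac1d,\qquad
\frac1{r_2}=\frac1r+\frac1d.
\]
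They satisfy $\frac4{2p}+\frac d{r_1}=\frac4{p+1}+\frac d{r_2}=\frac d2-1$.
Hence Lemma \ref{strichartz} and Sobolev embedding give
\begin{equation}\label{str}
\|v\|_{L^{2p}_tL^{r_1}_x}+\|v\|_{L^{p+1}_tL^{r_2}_x}\lesssim
\|\nabla f\|_2+\|h\|_{L^2_tL_x^{\frac{2d}{d+2}}}.
\end{equation}
Let $w(t)=e^{it\Delta^2}u(0)$. Applying \eqref{str} to $\nabla w$, and
then Sobolev embedding, we get
\begin{equation}\label{free}
\|w\|_{L^{2p}_{t,x}}\lesssim\|\nabla w\|_{L^{2p}_tL^{r_1}_x}\lesssim1.
\end{equation}

\section{Ground state}

The function $W$ is an extremizer of the Sobolev inequality
$\|f\|_{p+1}\leq C_d\|\Delta f\|_2$; see \cite{EFJ,Li}. Its equation
gives $\|\Delta W\|_2^2=\|W\|_{p+1}^{p+1}$, and so
\begin{equation}\label{sharp}
C_d^{p+1}=\|\Delta W\|_2^{1-p}.
\end{equation}
Put
\[
\sigma:=1-\big(E_*/\|\Delta W\|_2\big)^{p-1}>0.
\]
The strict inequality in \eqref{assumption} is used only through the
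following lemma.

\begin{lemma}[Coercivity]\label{coercive}
For all $t\in I$ and $g\in\dot H^2$,
\[
\int|u(t)|^{p-1}|g|^2\,dx\leq(1-\sigma)\|\Delta g\|_2^2.
\]
\end{lemma}

\begin{proof}
The left side is at most
$\|u(t)\|_{p+1}^{p-1}\|g\|_{p+1}^2\leq
C_d^{p+1}E_*^{p-1}\|\Delta g\|_2^2$. Now use \eqref{sharp}.
\end{proof}

\section{Concentration points}

On $I\times2^{\mathbb Z}$ we use the scale-invariant measure and functions
\begin{gather*}
\int G\,d\mu:=\sum_R\int_IG(t,R)\,\frac{dt}{R^4},\\
a(t,R):=R^{-2}\|u(t)\|_{L^2(B_R)},\qquad
a_0(t,R):=R^{-2}\|w(t)\|_{L^2(B_R)}.
\end{gather*}

\begin{definition}[Concentration points]
Given $\eta>0$, the set of concentration points is
$\cP:=\{(t,R)\in I\times2^{\mathbb Z}:a(t,R)>\eta\}$.
\end{definition}

This set is open, since $a$ is continuous in $t$. The number $\eta$ will
depend only on $d$. Radial symmetry enters only in \eqref{radial} below,
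which is a variant of the inequality of Strauss \cite{St}.

\begin{lemma}\label{basic}
For $t\in I$ we have
\begin{gather}
\sum_Ra(t,R)^2\lesssim1,\label{sum}\\
|u(t,x)|^{p-1}\lesssim R^{-4}a(t,R)^\gamma\quad\text{for }x\in\Omega_R.
\label{radial}
\end{gather}
Moreover,
\begin{equation}\label{freecount}
\int a_0^{2p}\,d\mu\lesssim1.
\end{equation}
\end{lemma}

\begin{proof}
As $\sum_{R\geq|x|}R^{-4}\leq2|x|^{-4}$, the bound \eqref{sum} follows
from \eqref{hardy}.

Next write $u(t,x)=f(|x|)$. For $x\in\Omega_R$, the fundamental theorem
of calculus gives
\[
|u(t,x)|^2\leq\frac2R\int_{R/2}^R|f|^2\,ds+2\int_{R/2}^R|f||f'|\,ds.
\]
Passing to integrals over $\Omega_R$ and using \eqref{hardy} and
\eqref{sum}, we find
\[
R^{d-4}|u(t,x)|^2\lesssim
a(t,R)^2+a(t,R)\big\||x|^{-1}\nabla u(t)\big\|_2\lesssim a(t,R).
\]
Raising this to the power $\gamma$ gives \eqref{radial}.

Finally, $\frac1{p-1}<d$ and $d(p-1)-4p=4$, so by H\"older's inequality
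\begin{align*}
R^{-4}a_0(t,R)^{2p}
&\leq R^{-4-4p}\Big(\int_{B_R}\Big(\frac{R}{|x|}\Big)^{\frac1{p-1}}dx\Big)^{p-1}
\int_{B_R}\frac{|x|}{R}|w|^{2p}\,dx\\
&\lesssim\int_{B_R}\frac{|x|}{R}|w|^{2p}\,dx.
\end{align*}
Sum in $R$, integrate in $t$ and apply \eqref{free} to obtain
\eqref{freecount}.
\end{proof}

The next lemma is standard. We prove it by difference quotients, so
that no regularity beyond the definition of a solution is presupposed.

\begin{lemma}\label{small}
There is $\delta=\delta(d)>0$ such that
$\|u\|_{L^{p+1}_tL^r_x(J\times\R^d)}\lesssim1$ for every interval
$J\subset I$ with $S_J(u)\leq\delta$.
\end{lemma}

\begin{proof}
For $y\neq0$ let $u^y(t,x)=u(t,x+y)$ and $v=(u^y-u)/|y|$. Then
$\|\nabla v(t)\|_2\lesssim1$, and $v$ satisfies the Duhamel formula with
a forcing term $h$ such that $|h|\lesssim(|u|+|u^y|)^{p-1}|v|$. Since
$\frac{p-1}{2p}+\frac1{r_1}=\frac{d+2}{2d}$, H\"older's inequality and
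\eqref{str} give, on $J$,
\[
\|v\|_{L^{2p}_tL^{r_1}_x}+\|v\|_{L^{p+1}_tL^{r_2}_x}\lesssim
1+\delta^{\frac{p-1}{2p}}\|v\|_{L^{2p}_tL^{r_1}_x}.
\]
The norm on the right is finite, because
$v\in L^\infty_tL_x^{\frac{2d}{d-2}}\cap L^{2p}_{t,x}$ and
$\frac{2d}{d-2}\leq r_1\leq2p$. For small $\delta$ it can be absorbed.
Letting $y\to0$ along the coordinate axes, we get
$\|\nabla u\|_{L^{p+1}_tL^{r_2}_x}\lesssim1$. Sobolev embedding finishes
the proof.
\end{proof}

\begin{proposition}\label{size}
If $\eta$ is sufficiently small depending on $d$, then
$S_I(u)\lesssim1+\mu(\cP)$.
\end{proposition}

\begin{proof}
Let $g(t)$ be the restriction of $u(t)$ to the union of those $\Omega_R$
for which $(t,R)\notin\cP$. By \eqref{radial} and \eqref{hardy},
\[
\|g(t)\|_{p+1}^{p+1}\lesssim\eta^\gamma\int|x|^{-4}|u(t)|^2\,dx
\lesssim\eta^\gamma.
\]
As $\frac{p-1}{p+1}=\frac4d$ and $\frac{p+1}{r}=1-\frac4d$, it follows that
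\[
\int|g(t)|^{2p}\,dx\leq\|g(t)\|_{p+1}^{p-1}\|u(t)\|_r^{p+1}
\lesssim\eta^{4\gamma/d}\|u(t)\|_r^{p+1}.
\]
On each remaining annulus, \eqref{radial} and \eqref{sum} give
$|u|^{2p}\lesssim R^{-d-4}$, so that
$\int_{\Omega_R}|u|^{2p}\,dx\lesssim R^{-4}$. If $J\subset I$ is an
interval with $S_J(u)=\delta$, Lemma \ref{small} therefore yields
\[
\delta\leq C\eta^{4\gamma/d}+C\mu\big(\cP\cap(J\times2^{\mathbb Z})\big).
\]
For small $\eta$ the first term on the right is at most $\delta/2$. Now
$I$ contains $\lfloor S_I(u)/\delta\rfloor$ such intervals with disjoint
interiors. Summing over them gives $S_I(u)\leq\delta+2C\mu(\cP)$.
\end{proof}

\section{Reduction to chains}

Let $A\geq2$ be a constant to be chosen. For $z=(t,R)$ define
\[
\Gamma(z):=\big\{(s,\rho)\in I\times2^{\mathbb Z}:\
A^{-1}R^4<t-s<AR^4,\ \ A^{-1}R\leq\rho\leq AR\big\}.
\]

\begin{definition}[Chains]
A chain of length $n$ starting at $z_0$ is a sequence
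$z_0,\dots,z_n\in\cP$ with $z_{j+1}\in\Gamma(z_j)$ for $0\leq j<n$.
\end{definition}

\begin{theorem}[Reduction to chains]\label{reduction}
One can choose $\eta$ and $A$, depending only on $d$, with the following
property. If $n\geq1$ and there is no chain of length $n$, then
$S_I(u)\leq C^n$.
\end{theorem}

The proof uses two lemmas. Let $\beta=\frac{2d-1}{8}$, which exceeds $1$
because $d\geq5$, and put
\[
k(\tau,\lambda):=\lambda^{-2}
\min\big\{1,\ \tau^{-\beta}\lambda^{\frac d2}(1+\lambda)^{-\frac12}\big\},
\qquad\tau>0.
\]

\begin{lemma}\label{integrable}
For $t>0$ we have
\[
\big\|1_{B_R}e^{it\Delta^2}1_{B_{\lambda R}}\big\|_{L^2\to L^2}
\lesssim\lambda^2k(t/R^4,\lambda).
\]
Moreover, $\sum_\lambda\int_0^\infty k(\tau,\lambda)\,d\tau<\infty$.
\end{lemma}

\begin{proof}
By scaling we may take $R=1$. The operator norm is at most $1$ by
unitarity. Lemma \ref{kernel} implies
$|K_t(x)|\lesssim t^{-\beta}|x|^{-1/2}$, so the square of the
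Hilbert--Schmidt norm is bounded by a constant times
\[
t^{-2\beta}\int_{B_1}\int_{B_\lambda}\frac{dy\,dx}{|x-y|}
\lesssim t^{-2\beta}\frac{\lambda^d}{1+\lambda}.
\]
This proves the first claim. Since
$\int_0^\infty\min\{1,b\tau^{-\beta}\}\,d\tau\lesssim b^{1/\beta}$ for
$b>0$,
\[
\int_0^\infty k(\tau,\lambda)\,d\tau\lesssim
\lambda^{-2}\Big(\frac{\lambda^d}{1+\lambda}\Big)^{\frac4{2d-1}}
\leq\min\{\lambda,\lambda^{-1}\}^{\frac2{2d-1}},
\]
which is summable over dyadic $\lambda$.
\end{proof}

\begin{lemma}[Predecessors]\label{pred}
One can choose $\eta$ and $A$, depending only on $d$, so that
Proposition \ref{size} applies and
\begin{equation}\label{dichotomy}
1\lesssim a_0(z)^{2p}+\mu\big(\cP\cap\Gamma(z)\big)
\qquad\text{for all }z\in\cP.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{radial},
$\|F(u(s))\|_{L^2(\Omega_\rho)}\lesssim\rho^{-2}a(s,\rho)^{1+\gamma}$.
Take the $L^2(B_R)$ norm of the Duhamel formula with $t_0=0$, split
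$F(u(s))$ over the annuli $\Omega_{\lambda R}$, and apply
Lemma \ref{integrable}. With $s=t-R^4\tau$, this gives
\begin{equation}\label{scalar}
a(t,R)\leq a_0(t,R)+C\sum_\lambda\int_0^{t/R^4}k(\tau,\lambda)\,
a(t-R^4\tau,\lambda R)^{1+\gamma}\,d\tau.
\end{equation}
Let $z=(t,R)\in\cP$. We divide the last term into three parts according
to the position of $z'=(t-R^4\tau,\lambda R)$.

The points $z'\notin\cP$ contribute at most $C\eta^{1+\gamma}$. Fix
$\eta$ so small that this is at most $\eta/4$ and that
Proposition \ref{size} applies.

The points $z'\notin\Gamma(z)$ are those for which $(\tau,\lambda)$ lies
outside $(A^{-1},A)\times[A^{-1},A]$. Since $a\lesssim1$ and $k$ is
integrable, we can fix $A$ so large that they contribute at most
$\eta/4$.

On the remaining set $\cP\cap\Gamma(z)$ we use $a\lesssim1$ and
$k\,d\tau\leq\lambda^2(\lambda R)^{-4}ds\leq A^2d\mu$. Altogether,
\[
\eta/2\leq a_0(z)+CA^2\mu\big(\cP\cap\Gamma(z)\big).
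\]
One of the two terms on the right is at least $\eta/4$, and
\eqref{dichotomy} follows.
\end{proof}

From now on $\eta$ and $A$ have these values.

\begin{proof}[Proof of Theorem \ref{reduction}]
Let $\cP_j$ be the set of points of $\cP$ at which no chain of length
$j$ starts. It is measurable, since $\cP\setminus\cP_j$ is open. We have
$\cP_0=\emptyset$ and $\cP_n=\cP$. If $z\in\cP_{j+1}$, then
$\cP\cap\Gamma(z)\subset\cP_j$. Integrate \eqref{dichotomy} over
$\cP_{j+1}$, and use \eqref{freecount} and Tonelli's theorem:
\[
\mu(\cP_{j+1})\lesssim
1+\int_{\cP_j}\mu\big(\{z:z'\in\Gamma(z)\}\big)\,d\mu(z').
\]
For fixed $z'$, the set $\{z=(t,R):z'\in\Gamma(z)\}$ involves at most
$1+2\log_2A$ values of $R$. For each of them, $t$ ranges over an
interval of length at most $AR^4$. The integrand is therefore $O(1)$,
and $\mu(\cP_{j+1})\lesssim1+\mu(\cP_j)$. By induction
$\mu(\cP)\leq C^n$, and Proposition \ref{size} completes the proof.
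\end{proof}

\section{Exclusion of long chains}

\begin{theorem}[No long chains]\label{nochain}
The length of any chain is bounded by a constant depending only on $d$
and $\sigma$.
\end{theorem}

Fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,0]$
and to $0$ on $[1,\infty)$. Given $R$ and an integer $N\geq1$, let
\[
\phi(x)=\chi\big(N^{-1}\log_2(|x|/R)\big).
\]
Then $\phi=1$ on $B_R$, $\phi=0$ outside $B_{2^NR}$, and
\begin{equation}\label{slow}
|\nabla^j\phi|+|\nabla^j(\phi^2)|\lesssim N^{-1}|x|^{-j},\qquad j=1,2,3.
\end{equation}
Thus every term in which a derivative falls on the cutoff will be small
by Hardy's inequality alone. No decay of $u$ at infinity is required.

\begin{lemma}[Local mass and virial estimates]\label{virial}
The functions
\[
M(t)=\int\phi^2|u|^2\,dx,\qquad
V(t)=-\frac12\im\int\phi^2\,\bar u\,x\cdot\nabla u\,dx
\]
are absolutely continuous, and $|V|\lesssim2^{4N}R^4$. For almost every
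$t\in I$,
\[
|M'(t)|\leq\frac CN,\qquad
V'(t)\geq c\,\sigma\sup_{\rho\leq R}a(t,\rho)^2-\frac CN.
\]
\end{lemma}

\begin{proof}
The bound on $V$ follows from \eqref{hardy}. Since
$u_t=i\Delta^2u-iF(u)$ and $\bar uF(u)$ is real,
\[
M'=-2\im\int\big(2\nabla(\phi^2)\cdot\nabla\bar u
+\Delta(\phi^2)\bar u\big)\Delta u\,dx.
\]
This is $O(1/N)$ by \eqref{slow} and \eqref{hardy}.

Let $X=\phi^2x$ and $\Lambda=X\cdot\nabla+\frac12\dv X$. The operator
$\Lambda$ is real and antisymmetric, and
$V=-\frac12\im\int\bar u\Lambda u\,dx$. Hence
\begin{equation}\label{vprime}
V'=-\im\int\bar u_t\,\Lambda u\,dx
=\re\int\Delta\bar u\,[\Delta,\Lambda]u\,dx
-\re\int\overline{F(u)}\,\Lambda u\,dx.
\end{equation}
By \eqref{slow},
\begin{align*}
[\Delta,\Lambda]u&=2\sum_{j,l}\partial_jX_l\,\partial_j\partial_lu
+(\Delta X+\nabla\dv X)\cdot\nabla u+\tfrac12(\Delta\dv X)u\\
&=2\phi^2\Delta u+N^{-1}O\big(|\nabla^2u|+|x|^{-1}|\nabla u|
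+|x|^{-2}|u|\big).
\end{align*}
An integration by parts, with $\frac12-\frac1{p+1}=\frac2d$, gives
\[
\re\int\overline{F(u)}\,\Lambda u\,dx=\frac2d\int(\dv X)|u|^{p+1}\,dx
=2\int\phi^2|u|^{p+1}\,dx+O(1/N).
\]
Also $\|\phi\Delta u-\Delta(\phi u)\|_2\lesssim1/N$, by \eqref{slow} and
\eqref{hardy}. Combining these facts with Lemma \ref{coercive} for
$g=\phi u$, we obtain
\[
V'=2\|\Delta(\phi u)\|_2^2-2\int|u|^{p-1}|\phi u|^2\,dx+O(1/N)
\geq2\sigma\|\Delta(\phi u)\|_2^2-\frac CN.
\]
For $\rho\leq R$ we have
$a(t,\rho)\leq\||x|^{-2}\phi u\|_2\lesssim\|\Delta(\phi u)\|_2$, which
gives the stated bound.

To justify the formula for $M'$ and \eqref{vprime}, mollify the equation
in $x$, compute as above, and integrate in time. The linear terms pass
to the limit because they contain at most two derivatives on each
factor. The nonlinear terms do so because $F(u)\in L^2_{t,x}$ and
$u,\nabla u\in C_tL^2_{\rm loc}$. The same integrability shows that
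$|u(t)|^{p+1}\in W^{1,1}_{\rm loc}$ for almost every $t$, as the
integration by parts requires.
\end{proof}

\begin{corollary}\label{two}
\begin{enumerate}
\item[(a)] For each $D\geq1$ there is a dyadic number $L=L(D)$ such that
if $(s,R)\in\cP$, $t\in I$ and $|t-s|\leq DR^4$, then
$a(t,LR)\geq\eta/(2L^2)$.
\item[(b)] For each $\theta>0$ there is $D_0=D_0(\theta,\sigma)\geq1$
such that, for any $R$, every interval $J\subset I$ with
$|J|\geq D_0R^4$ contains a time $t$ with
$\sup_{\rho\leq R}a(t,\rho)<\theta$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Take $L=2^N$, with $N$ a large multiple of $D/\eta^2$. Then
\[
(LR)^4a(t,LR)^2\geq M(t)\geq M(s)-CDR^4/N\geq\eta^2R^4/4.
\]

(b) Take $N$ to be a large multiple of $1/(\sigma\theta^2)$. If $J$
contains no such time, then $V'\gtrsim\sigma\theta^2$ almost everywhere
on $J$. Since $|V|\lesssim2^{4N}R^4$, this forces
$|J|\lesssim2^{4N}R^4/(\sigma\theta^2)$.
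\end{proof}

\begin{proof}[Proof of Theorem \ref{nochain}]
Let $(t_j,R_j)$, $0\leq j\leq n$, be a chain, so that
$t_0>t_1>\dots>t_n$. Define
\[
L_1=L(A),\qquad\theta=\eta/(2L_1^2),\qquad
D=L_1^4D_0(\theta,\sigma),\qquad L_2=L(D).
\]
We first claim that
\begin{equation}\label{duration}
t_i-t_j\leq D\max_{i\leq l\leq j}R_l^4\qquad\text{for }0\leq i<j\leq n.
\end{equation}
Indeed, any $t\in[t_j,t_i]$ lies in some $[t_{l+1},t_l]$ with
$i\leq l<j$, and then $|t-t_l|\leq AR_l^4$. By Corollary \ref{two}(a),
$a(t,L_1R_l)\geq\theta$. So \eqref{duration} follows from
Corollary \ref{two}(b), applied with $R=L_1\max_{i\leq l\leq j}R_l$.

Next we show that all the radii are comparable. Let $R_i$ be the
smallest radius of the chain and $R_j$ the largest. Run through the
indices from $i$ to $j$, upward or downward as the case may be. Call $l$
a \emph{record} if $R_l$ is strictly larger than all radii met before
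it; the index $i$ counts as a record. For a record $l$,
\eqref{duration} gives $|t_l-t_i|\leq DR_l^4$. By
Corollary \ref{two}(a),
\[
a(t_i,L_2R_l)\geq\eta/(2L_2^2).
\]
Distinct records have distinct dyadic radii. By \eqref{sum} at the
single time $t_i$, the number $m$ of records therefore satisfies
$m\lesssim L_2^4$. Neighbouring radii in a chain differ by a factor of
at most $A$, so each record radius is at most $A$ times the preceding
one. Hence $R_j\leq A^mR_i$.

Finally, each step of the chain lasts at least $R_i^4/A$. Using
\eqref{duration} once more,
\[
nR_i^4/A\leq t_0-t_n\leq DR_j^4\leq DA^{4m}R_i^4.
\]
Thus $n\leq DA^{4m+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Combine Theorems \ref{reduction} and \ref{nochain}. The resulting bound
depends only on $d$ and $\sigma$, and in particular not on $T$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Here we use the local theory of \cite{Pa1}, in the form recalled in
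\cite[Theorem 1.4]{MXZ}. Each $u_0\in\dot H^2$ has a unique
maximal-lifespan solution $u$, whose energy is conserved. If its
scattering size is finite, then $u$ is global and
$e^{-it\Delta^2}u(t)$ converges in $\dot H^2$ as $t\to\pm\infty$.

By uniqueness, $u$ is radial. By \eqref{sharp},
$E(u_0)\geq H(\|\Delta u(t)\|_2)$, where
\[
H(y)=\frac{y^2}{2}-\frac{\|\Delta W\|_2^{1-p}}{p+1}\,y^{p+1}.
\]
On $[0,\|\Delta W\|_2]$ this function increases strictly from $0$ to
$E(W)$. Let $y_0<\|\Delta W\|_2$ be the point of this interval at which
$H(y_0)=E(u_0)$. By continuity in time, $\|\Delta u(t)\|_2\leq y_0$
throughout the lifespan, and Theorem \ref{main} applies.
\end{proof}

\begin{remark}
The constants $\eta$, $A$, $L_1$ and $\theta$ depend only on $d$. The
proof of Corollary \ref{two} gives $D\leq e^{C/\sigma}$ and
$L_2\leq e^{CD}$. Inserting these into $m\lesssim L_2^4$ and
$n\leq DA^{4m+1}$, we see that Theorem \ref{main} holds with
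\[
C(E_*)=\exp\exp\exp\exp(C/\sigma).
\]
We have not tried to optimize this bound.
\end{remark}

\end{document}
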